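\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\LL}{\mathcal L}

\title[Continuity for the $J$-equation]{Boundary Cases of the $J$-Equation: Continuity and the Optimal Logarithmic Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the weak solution of the $J$-equation across the destabilizing subvarieties. First, under the $J$-semistable condition, we prove that it is continuous if and only if there is a continuous weak subsolution. In particular, the bounded solution found by Fu--Zhang under the smooth boundary cone condition is continuous. Second, under that condition and in dimension $n\geq3$, we obtain the modulus of continuity $|\log r|^{-\gamma}$ for every $\gamma<1/(n-2)$ when the destabilizing locus is smooth. An example on the blow-up of $\mathbb P^n$ shows that the exponent $1/(n-2)$ cannot be exceeded. Thus the solution need not be H\"older continuous.
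\end{abstract}

\maketitle

\section{Introduction}

Fix two K\"ahler forms $\omega,\chi$ on a compact connected complex manifold $M$ of dimension $n\geq2$. Write
\[
\chi_v=\chi+\ddb v,\qquad F_p(\gamma)=\gamma^p-p\gamma^{p-1}\wedge\omega,
\]
and assume throughout that $\int_MF_n(\chi)=0$. The $J$-equation of Donaldson \cite{Don} and X.~Chen \cite{XChen} is
\[
F_n(\chi_u)=0,\qquad \chi_u>0.
\]
By Song--Weinkove \cite{SW}, it has a smooth solution exactly when $F_{n-1}(\chi_v)>0$ for some K\"ahler form $\chi_v$. By the work of G.~Chen \cite{Chen}, Datar--Pingali \cite{DP} and Song \cite{Song}, this is equivalent to $\int_VF_p(\chi)>0$ for all subvarieties $V$ of dimension $1\leq p\leq n-1$.

We consider two boundary cases. The $J$-semistable condition is
\begin{equation}\label{semi}
\int_VF_p(\chi)\geq0\qquad\text{whenever }1\leq p=\dim V\leq n-1.
\end{equation}
An irreducible $V$ for which equality holds is called destabilizing, and $Z$ denotes the union of all such $V$. The stronger smooth boundary cone condition is
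\begin{equation}\label{cone}
F_{n-1}(\chi)\geq0.
\end{equation}

Under \eqref{semi}, the approximating twisted $J$-equations
\begin{equation}\label{approx}
\eta_t=\chi+t\omega+\ddb u_t>0,\qquad F_n(\eta_t)=c_t\omega^n,\qquad \sup_Mu_t=0
\end{equation}
have smooth solutions for $t>0$, with constants $0<c_t=O(t)$. As $t\to0$, they converge in $L^1$ to the unique normalized weak solution $u$ of Murakami \cite{Mur}. Under \eqref{cone}, Fang--Lai--Song--Weinkove \cite{FLSW} obtained a continuous solution on surfaces, where the equation is of Monge--Amp\`ere type. In higher dimensions the following is known.

\begin{theorem}[Fu--Zhang {\cite[Theorem 1.4]{FZ}}]\label{thm:FZ}
If $n\geq3$ and \eqref{cone} holds, then $Z$ is a finite union of prime divisors, and $u\in L^\infty(M)\cap C^\infty(M\setminus Z)$.
\end{theorem}

Much of this has since been extended to the semistable case. Liu \cite{LiuF} showed that there are finitely many destabilizing subvarieties. Fang--Ma \cite{FM} showed that $u$ is smooth outside $Z$ and is not $C^2$ near any point of $Z$. Fu--Li--Zhang--Zhang \cite{FLZZ} bounded $u$ relative to an admissible envelope and proved weighted derivative estimates. These results leave open whether $u$ is continuous at $Z$, and with what modulus, even under \eqref{cone}.

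Our first theorem characterizes continuity. A weak subsolution is a $\chi$-plurisubharmonic function satisfying the closed cone condition; see Definition~\ref{def:sub}.

\begin{theorem}\label{thm:cont}
Suppose that $n\geq2$ and that \eqref{semi} holds. The following are equivalent.
\begin{enumerate}
\item There is a bounded weak subsolution whose restriction to $Z$ is continuous.
\item The solution $u$ is continuous on $M$.
\item $u_t\to u$ uniformly on $M$ as $t\to0$.
\end{enumerate}
Under \eqref{cone}, all three statements hold, and $u$ is locally constant on $Z$.
\end{theorem}

Let $d$ be the distance of $\omega$, and set
\[
\varpi(r)=\sup\{|u(x)-u(y)|:d(x,y)\leq r\}.
\]
Since the barrier used in \cite{FZ} is H\"older continuous, one might expect the same of $u$. This is false in every dimension covered by Theorem~\ref{thm:FZ}. The next two results identify the correct exponent on the logarithmic scale.

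\begin{theorem}\label{thm:mod}
Suppose that $n\geq3$, that \eqref{cone} holds, and that $Z$ is smooth. Then, for all small $r>0$,
\[
\varpi(r)\leq C\left(\frac{(\log|\log r|)^{n-1}}{|\log r|}\right)^{\frac1{n-2}}.
\]
\end{theorem}

\begin{theorem}\label{thm:ex}
Let $n\geq3$, and let $M$ be the blow-up of $\mathbb P^n$ at a point. There are K\"ahler forms $\omega,\chi$ satisfying $\int_MF_n(\chi)=0$ and \eqref{cone}, with $Z$ equal to the exceptional divisor, such that
\[
\varpi(r)\geq c\,|\log r|^{-\frac1{n-2}}
\]
for some $c>0$ and all small $r>0$. In particular, $u$ is not H\"older continuous.
\end{theorem}

We do not know whether the factor $\log|\log r|$ in Theorem~\ref{thm:mod} is needed. For singular $Z$ we prove continuity, but no explicit modulus.

The proof of Theorem~\ref{thm:cont} combines a rigidity property of subsolutions along $Z$ with the three circles theorem. It also uses a minimum principle, which adapts the Jeffres-type barrier \cite{Jef} of Fu--Zhang. The exponent $1/(n-2)$ comes from the Green function of $Z$: an oscillation of size $r^2$, on a ball of radius $r$ in $Z$, takes a logarithmic distance $r^{4-2n}$ to spread along $Z$. For the example we use the divergence form of the toric $J$-equation, as in Yao \cite{Yao}, and compare cumulative mass functions, as J\"ager--Luckhaus \cite{JL} did for chemotaxis.

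Section~2 collects the known results that we need. Theorems~\ref{thm:cont}, \ref{thm:mod} and~\ref{thm:ex} are proved in Sections~3, 4 and~5, respectively.

\section{Preliminaries}

We may assume that $Z\neq\varnothing$. The parameter $t$ is always small, and $c,C$ denote positive constants independent of $t$.

For a positive $(1,1)$-form $\gamma$ with eigenvalues $\lambda_1\geq\dots\geq\lambda_n$ relative to $\omega$, put
\[
P(\gamma)=\sum_{i\geq2}\frac1{\lambda_i}=\max_W\tr_{\gamma|_W}(\omega|_W),
\]
where $W$ runs over complex hyperplanes. The function $P$ is convex and decreasing. The inequality $P(\gamma)\leq1$ is equivalent to $F_{n-1}(\gamma)\geq0$, and it implies $\gamma\geq\omega$. For the eigenvalues of $\eta_t$, equation \eqref{approx} gives
\begin{equation}\label{eigen}
\sum_i\frac1{\lambda_i}+q=1,\qquad 0<q:=\frac{c_t}{\lambda_1\cdots\lambda_n}\leq\frac C{\lambda_1}.
\end{equation}

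\begin{definition}\label{def:sub}
A $\chi$-plurisubharmonic function $v$ is a \emph{weak subsolution} if the absolutely continuous part of $\chi_v$ is positive and satisfies $P\leq1$ almost everywhere.
\end{definition}

This agrees with the viscosity and pluripotential definitions \cite[Section 2]{FM}. The solution $u$ is a weak subsolution, and \eqref{cone} says that $0$ is one.

\begin{theorem}\label{thm:known}
Assume \eqref{semi}.
\begin{enumerate}
\item[(a)] \cite{LiuF} There are finitely many destabilizing subvarieties.
\item[(b)] \cite[Theorem 1.1, Proposition 3.1]{FLZZ} There is a quasi-plurisubharmonic function $\rho$, smooth on $M\setminus Z$ and equal to $-\infty$ on $Z$, such that $P(\chi_\rho)\leq1-\delta$ on $M\setminus Z$ for some $\delta>0$. On a modification of $M$, it is locally the sum of a smooth function and $\sum_{j\leq l}b_j\log|w_j|^2$, where the $w_j$ are coordinates and $b_j>0$.
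\item[(c)] \cite[Theorem 1.3 and the estimate following it]{FLZZ} We have $u_t\to u$ in $C^\infty_{\rm loc}(M\setminus Z)$, and $|du|\leq Ce^{-C\rho}$ on $M\setminus Z$.
\item[(d)] \cite{LiuT,LiuB}, \cite[Section 4]{FZ} If $n\geq3$ and \eqref{cone} holds, then (b) is satisfied by a function $\varphi+\sum_ia_i\log\|s_i\|^2$. Here $\varphi$ is smooth, $a_i>0$, and the $s_i$ define the components of $Z$.
\end{enumerate}
\end{theorem}

The results of \cite{FLZZ} are applied with a constant density and the polynomial $x^n-nx^{n-1}+1$, whose cone lies in $\{P<1\}$. For (b), see also the earlier papers \cite{FM,LiuS}.

In the coordinates of (b), let $s=\min_{j\leq l}|w_j|$. For small $s$ we have $|\partial\rho|_\omega\geq c/s$, $e^\rho\geq cs^{2\sum b_j}$ and $d(\cdot,Z)\leq Cs$. Hence there are $b>0$ and $K_0\geq1$ such that, near $Z$,
\begin{equation}\label{growth}
|\partial\rho|_\omega^2\geq e^{-4b\rho},\qquad |du|\leq Cd(\cdot,Z)^{-K_0}.
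\end{equation}

The regularization of B{\l}ocki--Ko{\l}odziej \cite{BK} preserves the cone condition.

\begin{lemma}\label{lem:reg}
Let $v$ be a bounded weak subsolution. There are uniformly bounded smooth functions $v_t$ with $P(\chi+t\omega+\ddb v_t)\leq1$ and $v_t\to v$ pointwise as $t\to0$. The convergence is uniform if $v$ is continuous.
\end{lemma}

\begin{proof}
Take finitely many coordinate balls $O_\alpha$ and smooth functions $-1\leq\zeta_\alpha\leq0$, equal to $-1$ near $\partial O_\alpha$, whose zero sets cover $M$. Let $v^\alpha_r$ be the convolution of $v$ at radius $r$ in the chart $\alpha$. Jensen's inequality gives $P(\chi+Cr\omega+\ddb v_r^\alpha)\leq1+Cr$. Hence, for small $c$ and $r\ll t$, each function $(1+Cr)v_r^\alpha+ct\zeta_\alpha$ satisfies the required inequality.

Since $v$ has zero Lelong numbers, $v_r^\alpha-v_r^\beta\to0$ uniformly on overlaps as $r\to0$, by \cite[Lemma 4]{BK}. For $r=r(t)$ small enough, a regularized maximum of the above functions is therefore smooth on $M$. It satisfies the inequality because $P$ is convex and decreasing.
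\end{proof}

Finally, we recall the three circles theorem. If $f$ is plurisubharmonic and $\mathcal B_s$ are concentric balls of a norm on $\mathbb C^n$, then for $s_1<s_2<s_3$,
\begin{equation}\label{circles}
\sup_{\mathcal B_{s_2}}f\leq\theta\sup_{\mathcal B_{s_1}}f+(1-\theta)\sup_{\mathcal B_{s_3}}f,\qquad \theta=\frac{\log(s_3/s_2)}{\log(s_3/s_1)}.
\end{equation}

\section{Continuity under the $J$-semistable condition}

In this section we assume \eqref{semi} and prove Theorem~\ref{thm:cont}. We start with a minimum principle near $Z$, valid for any $\rho$ as in Theorem~\ref{thm:known}(b).

\begin{lemma}\label{lem:min}
There are $T_0,C$ with the following property. Let $v$ be smooth with $P(\chi+t\omega+\ddb v)\leq1$. Let $T\geq T_0$, and let $U$ be a connected component of $\{\rho\leq-T\}$. Then
\[
\min_U(u_t-v)\geq\min_{U\cap\{\rho=-T\}}(u_t-v)-C(1+\sup|v|)e^{-bT/2}.
\]
\end{lemma}

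\begin{proof}
Set $\tilde\rho=\rho+e^{b\rho}$. Outside $Z$,
\[
\chi_{\tilde\rho}=(1+be^{b\rho})\chi_\rho-be^{b\rho}\chi+b^2e^{b\rho}\sqrt{-1}\partial\rho\wedge\bar\partial\rho.
\]
We have $\chi\leq C\chi_\rho$. So for large $T_0$, on $\{-\infty<\rho\leq-T_0\}$, we have $P(\chi_{\tilde\rho})\leq1-\delta/2$. By \eqref{growth}, the largest eigenvalue of $\chi_{\tilde\rho}$ there is at least $b^2e^{-3b\rho}$.

For $S\geq T$, put $\varepsilon=e^{-bS}$ and $v'=(1-\varepsilon)v+\varepsilon\tilde\rho$. Suppose that $u_t-v'$ has a local minimum at a point of $\{-\infty<\rho<-S\}$. At that point $P(\eta_t)\leq1-\varepsilon\delta/2$ and $\lambda_1\geq b^2e^{2bS}$. Then \eqref{eigen} gives
\[
1\leq1-\tfrac\delta2e^{-bS}+Ce^{-2bS},
\]
which is false for large $T_0$. Since $u_t-v'\to+\infty$ at $Z$, its minimum over $U\cap\{\rho\leq-S\}$ is attained where $\rho=-S$. Therefore, on $U\cap\{S\leq-\rho\leq S+1\}$,
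\[
u_t-v\geq\min_{U\cap\{\rho=-S\}}(u_t-v)-2e^{-bS}(\sup|v|+S+2).
\]
Apply this for $S=T,T+1,\dots$ and sum the errors. The resulting estimate extends to $U\cap Z$ by continuity.
\end{proof}

Next we show that subsolutions are rigid along $Z$. The argument is the usual integration by parts for uniqueness.

\begin{lemma}\label{lem:rigid}
The difference of two bounded weak subsolutions is constant on each destabilizing subvariety $V$.
\end{lemma}

\begin{proof}
Let $p=\dim V$. Regularize the subsolutions $v,v'$ by Lemma~\ref{lem:reg}, and set
\[
h_t=v_t'-v_t,\qquad \gamma_s=\chi+t\omega+\ddb(v_t+sh_t),\quad 0\leq s\leq1.
\]
The eigenvalues $\mu_1,\dots,\mu_p$ of $\gamma_s$ on $V_{\rm reg}$ satisfy $\sum\mu_i^{-1}\leq1$. Thus $F_p(\gamma_s)$ is a positive measure on $V$, of mass $\int_VF_p(\chi+t\omega)=O(t)$. With $F_0=1$, Stokes' formula gives
\[
p\int_0^1\!\!\int_V\sqrt{-1}\partial h_t\wedge\bar\partial h_t\wedge F_{p-1}(\gamma_s)\,ds=\int_Vh_t\big(F_p(\gamma_0)-F_p(\gamma_1)\big)=O(t).
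\]
Up to a factor $(p-1)!$, the coefficients of $F_{p-1}(\gamma_s)$ on $V_{\rm reg}$ are
\[
\prod_{j\neq i}\mu_j\Big(1-\sum_{j\neq i}\frac1{\mu_j}\Big)\geq\frac1{\mu_i}\geq\frac1{\sum_j\mu_j}.
\]
The integral $\int_V(\sum_j\mu_j)\,\omega^p=p\int_V\gamma_s\wedge\omega^{p-1}$ is bounded. By Cauchy--Schwarz, $\int_V|d(h_t|_V)|\,\omega^p=O(\sqrt t)$.

By dominated convergence, $v'-v$ is therefore almost everywhere constant on the connected manifold $V_{\rm reg}$. On a resolution of $V$ both $v$ and $v'$ are quasi-plurisubharmonic, so their difference is constant everywhere.
\end{proof}

The last lemma turns an upper bound near $Z$ into a lower bound.

\begin{lemma}\label{lem:lower}
Suppose that $u$ is bounded. If $r=d(x,Z)>0$ is small and $p\in Z$ is a point nearest to $x$, then
\[
u(p)-u(x)\leq C\Big(\sup_{B(p,C\sqrt r)}u-u(p)\Big)+Cr.
\]
\end{lemma}

\begin{proof}
In coordinates $z$ centered at $x$, apply \eqref{circles} to $u+C|z|^2$ and Euclidean balls, with $s_1=r^{K_0+1}$, $s_2=Cr$ and $s_3=\sqrt r$. The supremum on the first ball is at most $u(x)+Cr$, by \eqref{growth}. The second ball contains $p$. Hence
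\[
u(p)\leq\theta u(x)+(1-\theta)\sup_{B(p,C\sqrt r)}u+Cr.
\]
Since $\theta\to1/(2K_0+1)$ as $r\to0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Let $v$ be as in (1). Apply Lemma~\ref{lem:min} to $v_t$ with $T=T_0$. Together with Theorem~\ref{thm:known}(c), it shows that the $u_t$ are uniformly bounded, so $u$ is bounded. By Lemma~\ref{lem:rigid}, $u-v$ is constant on each of the finitely many components of $Z$. Thus $u|_Z$ is continuous.

Let $x\notin Z$ tend to $p_0\in Z$. In Lemma~\ref{lem:lower} we have $u(p)\to u(p_0)$, and the right side tends to zero by upper semicontinuity. So $u$ is also lower semicontinuous at $p_0$. This proves (2).

Assume (2). Hartogs' lemma gives $\limsup_{t\to0}\sup_M(u_t-u)\leq0$. Apply Lemma~\ref{lem:min} to the regularizations of $u$ from Lemma~\ref{lem:reg}. Since $u_t\to u$ uniformly on $\{\rho\geq-T\}$, we get
\[
\liminf_{t\to0}\inf_M(u_t-u)\geq-Ce^{-bT/2}
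\]
for every $T\geq T_0$. This proves (3). If (3) holds, then $v=u$ satisfies (1).

Under \eqref{cone}, take $v=0$.
\end{proof}

\section{The modulus of continuity under the smooth boundary cone condition}

We now adopt the hypotheses of Theorem~\ref{thm:mod} and take $\rho$ from Theorem~\ref{thm:known}(d). Then $\chi_\rho$ extends from $M\setminus Z$ to a K\"ahler form $\widehat\chi$ with $P(\widehat\chi)\leq1-\delta$.

Fix a component $D$ of $Z$, and put $\tau=-\rho$. For $T\geq T_0$, with $T_0$ large, let $U_T$ be the component of $\{\tau\geq T\}$ containing $D$. It is a tubular neighborhood of $D$. We work in finitely many charts $(z,w)\in\mathbb C^{n-1}\times\mathbb C$ in which $D=\{w=0\}$. In them $\rho-a\log|w|^2$ is smooth, where $a>0$ is the coefficient of $D$. In particular, $|w|$ decays exponentially in $\tau$.

\subsection{The linearized operator}

Let $\LL=G^{i\bar j}\partial_i\partial_{\bar j}$ be the linearization of \eqref{eigen}. In an $\omega$-unitary frame diagonalizing $\eta_t$,
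\[
G^{i\bar j}=(\lambda_i^{-2}+q\lambda_i^{-1})\delta_{ij},
\]
so $G$ is bounded. Write $G(\gamma)=G^{i\bar j}\gamma_{i\bar j}$, and let $|\cdot|_G$ be the associated norm on $(1,0)$-forms. Set
\[
Q=\max(G(\chi)-1,0),\qquad Y=Q+|\partial u_t|_G^2+\frac{|\partial\tau|_G^2}{\tau^2}+\frac1\tau,\qquad \Gamma=e^{-u_t}-\log\tau.
\]

\begin{lemma}\label{lem:Gamma}
If $T_0$ is large, then $Q\geq c-C/\lambda_2$ and $\LL\Gamma\geq cY$ on $U_{T_0}\setminus D$.
\end{lemma}

\begin{proof}
For $\gamma>0$ and $l=1,2$, Cauchy--Schwarz and \eqref{eigen} give
\[
G(\gamma)\sum_{i>l}\frac1{\gamma_{i\bar i}}\geq\Big(\sum_{i>l}\frac1{\lambda_i}\Big)^2\geq1-\frac C{\lambda_l}.
\]
Also $\sum_{i>1}1/\gamma_{i\bar i}\leq P(\gamma)$, and so $\sum_{i>2}1/\chi_{i\bar i}\leq1-c$. Hence
\[
G(\chi)\geq1+c-\frac C{\lambda_2},\qquad G(\chi)\geq1-\frac C{\lambda_1},\qquad G(\widehat\chi)\geq1+\delta-\frac C{\lambda_1}.
\]
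The first inequality is the first assertion. Since $G(\eta_t)=1+(n-1)q$, the other two give
\[
-\LL u_t\geq Q-C/\lambda_1,\qquad \LL\rho\geq\delta-Q-C/\lambda_1.
\]
As $1\leq e^{-u_t}\leq C$, it follows that $\LL\Gamma\geq cY-C/\lambda_1$. Finally, $|\partial\tau|_\omega\geq c/|w|$ and $Y\geq1/\tau$, so
\[
1/\lambda_1\leq C|w|\,|\partial\tau|_G\leq C|w|\tau^{3/2}Y.
\]
This term is absorbed when $T_0$ is large.
\end{proof}

\begin{lemma}\label{lem:field}
Let $\xi$ be a fixed local holomorphic vector field, and let $f=\xi u_t$. Where $|f|\geq1$,
\[
\LL\log|f|^2\geq-\frac C{|f|}\big(1+\big|\partial\log|f|^2\big|_G\big).
\]
\end{lemma}

\begin{proof}
The Lie derivative of $\eta_t$ along $\xi$ is $L_\xi(\chi+t\omega)+\ddb f$. Differentiating \eqref{eigen} along $\xi$ therefore gives
\[
\LL f=-G\big(L_\xi(\chi+t\omega)\big)+\tr_{\eta_t}L_\xi\omega+q\tr_\omega L_\xi\omega=O(1).
\]
Moreover, $f_{\bar j}=\xi^i(\eta_t-\chi-t\omega)_{i\bar j}$ and $G^{j\bar j}\lambda_j^2\leq C$, so $|\partial\bar f|_G\leq C$. The lemma now follows from the identities
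\[
\LL\log|f|^2=2\operatorname{Re}\Big(\frac{\LL f}f-\frac{G^{i\bar j}f_if_{\bar j}}{f^2}\Big),\qquad \frac{\partial f}f=\partial\log|f|^2-\frac{\partial\bar f}{\bar f}.\qedhere
\]
\end{proof}

\subsection{A logarithmic gradient estimate}

The gradient bound in Theorem~\ref{thm:known}(c) is exponential in $\tau$. Along vector fields tangent to $D$ we can make it polynomial.

\begin{proposition}\label{prop:grad}
There is $K>0$ such that $|\partial_zu|+|w\partial_wu|\leq C\tau^K$ on $U_{T_0}\setminus D$, in each chart.
\end{proposition}

\begin{proof}
Choose open sets $O_\alpha$, relatively compact in our charts, and smooth functions $\zeta_\alpha:\overline{O}_\alpha\to[-1,0]$, equal to $-1$ on $\partial O_\alpha$, whose zero sets cover $U_{T_0}$. In the chart $\alpha$, put $\xi_{\alpha0}=w\partial_w$ and $\xi_{\alpha i}=\partial_{z_i}$ for $1\leq i\leq n-1$.

On overlaps, each $\xi_{\alpha i}$ is a combination of the $\xi_{\beta j}$ with bounded coefficients. By the chain rule, $\xi_{\alpha0}-\xi_{\beta0}$ is such a combination with coefficients $O(|w|)$.

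We shall choose $B\geq1$, $T_0$, $K\geq4$ and $\Theta\geq1$ large, in this order. On $\overline O_\alpha\cap U_{T_0}$ consider
\begin{align*}
H_{\alpha0}&=\log|\xi_{\alpha0}u_t|^2+2\log\tau+\zeta_\alpha/\tau+K\Gamma,\\
H_{\alpha i}&=\log|\xi_{\alpha i}u_t|^2+B\zeta_\alpha+K\Gamma\qquad(i\geq1).
\end{align*}
It suffices to bound these functions above, uniformly in $t$. They tend to $-\infty$ at $D$. Let $H_{\alpha i}(x)$ be the largest value taken by any of them, and put $f=\xi_{\alpha i}u_t$. We are done if $\tau(x)=T_0$, or if $|f|\leq\Theta\tau$ at $x$. Suppose that neither holds.

\emph{Step 1: $x\notin\partial O_\alpha$.} Otherwise choose $\beta$ with $\zeta_\beta(x)=0$. If $i\geq1$, maximality gives $|\xi_{\beta j}u_t|\leq e^{-B/2}|f|$ for all $j$. This is impossible for large $B$. If $i=0$, maximality gives $|\xi_{\beta0}u_t|\leq e^{-1/(2\tau)}|f|$ and $|\xi_{\beta j}u_t|\leq\tau|f|$. Hence
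\[
|f|\leq\big(e^{-1/(2\tau)}+C|w|\tau\big)|f|,
\]
which is impossible for large $T_0$.

Thus $x$ is a local maximum of $H_{\alpha i}$, and $|\partial\log|f|^2|_G\leq CK(1+\sqrt Y)$ at $x$. Since $Y\geq1/\tau$, Lemma~\ref{lem:field} gives
\begin{equation}\label{logf}
\LL\log|f|^2\geq-CKY/\Theta\geq-Y.
\end{equation}

\emph{Step 2: the case $i=0$.} We have $\LL(2\log\tau+\zeta_\alpha/\tau)\geq-CY$. By Lemma~\ref{lem:Gamma} and \eqref{logf}, we get $0\geq(cK-C)Y$. This is false for large $K$.

\emph{Step 3: the case $i\geq1$.} Now $H_{\alpha i}(x)\geq H_{\alpha0}(x)$ gives $|w\partial_wu_t|\leq|f|/\tau$. Also
\[
|dw/w|_G\leq C(|\partial\tau|_G+1)\leq C\tau\sqrt Y.
\]
The form $\nu=\partial u_t-(\partial_wu_t)\,dw$ lies in the span of the $dz_j$, and $|\nu|_\omega\geq c|f|\geq c$. It follows that
\[
|\nu|_G\leq C\sqrt Y\,|\nu|_\omega,\qquad |dw|_G\leq C\sqrt Y.
\]
So $G\leq CY$ on the plane spanned by $\nu$ and $dw$. By the min-max principle, $\lambda_2^{-2}\leq CY$. Lemma~\ref{lem:Gamma} then gives $Y\geq Q\geq c-C\sqrt Y$. Hence $Y\geq c_0>0$, with $c_0$ independent of $K$. But at $x$ we have $0\geq(cK-1)Y-CB$, which is again false for large $K$.
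\end{proof}

\subsection{Decay of the oscillation}

By Theorem~\ref{thm:cont}, $u$ has a constant value $u(D)$ on $D$. Set
\[
\psi=e^{\rho/(4a)}\asymp|w|^{1/2},\qquad v=u-u(D)+\psi,\qquad H(T)=\max_{U_T}v.
\]
The function $H$ is bounded, nonnegative and nonincreasing.

\begin{proposition}\label{prop:decay}
If $T$ is large and $H(T)\geq T^{-2}$, then
\[
H\bigg(T+C\Big(\frac{\log T}{H(T)}\Big)^{n-2}\bigg)\leq\Big(1-\frac c{\log T}\Big)H(T).
\]
\end{proposition}

\begin{proof}
Write $h=H(T)$, and fix a smooth retraction $\pi:U_{T_0}\to D$. Put
\[
T'=T+C_0,\qquad r^2=\frac{\varepsilon h}{\log T},
\]
with constants $C_0$ and $\varepsilon$ to be chosen. For large $T$, the radius $r$ is small and $r\geq T^{-2}$.

\emph{Step 1: an improvement over one ball of $D$.} Apply Lemma~\ref{lem:min} to the zero function and let $t\to0$. We obtain a point $x_0=(z_0,w_0)\in U_{T'}$ with $\tau(x_0)=T'$ and $u(x_0)\leq u(D)+Ce^{-bT/2}$. Let $B_r\subset D$ be the ball of radius $r$ about $\pi(x_0)$, and let
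\[
\mathcal B_s=\{|z-z_0|\leq sr,\ |w-w_0|\leq s|w_0|\}.
\]
There is a constant $s_2$, independent of $C_0$, such that $U_{T'}\cap\pi^{-1}(B_r)\subset\mathcal B_{s_2}$. Put $s_3=2s_2$, and choose $C_0$ so that $\mathcal B_{s_3}\subset U_T$. For $s_1=T^{-K-3}$, Proposition~\ref{prop:grad} gives $u\leq u(D)+CT^{-3}$ on $\mathcal B_{s_1}$.

Apply \eqref{circles} to $u+C|z-z_0|^2+C|w-w_0|^2$. Here $\theta\asymp1/\log T$, and we get $v\leq(1-\theta)h+Cr^2+CT^{-3}$ on $\mathcal B_{s_2}$. For small $\varepsilon$ and large $T$, this yields
\begin{equation}\label{well}
v\leq(1-\theta/2)h\qquad\text{on }U_{T'}\cap\pi^{-1}(B_r).
\end{equation}

\emph{Step 2: linearization along hyperplanes.} For a complex hyperplane $W$ in a tangent space, denote restriction by a subscript and define
\[
\Delta_Wf=\tr\big(\chi_W^{-1}\omega_W\chi_W^{-1}(\ddb f)_W\big),\qquad \kappa(W)=1-\tr_{\chi_W}\omega_W\geq0.
\]
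Convexity of $\gamma\mapsto\tr_\gamma\omega_W$ gives $\Delta_Wu\geq-\kappa(W)$ and $\Delta_W\rho\geq\delta-\kappa(W)$ outside $Z$. Hence
\begin{equation}\label{tangential}
\Delta_Wv\geq-\kappa(W)+\frac\psi{4a}\big(\delta-\kappa(W)\big).
\end{equation}

The form $F_{n-1}(\chi)|_D$ is nonnegative and has integral zero, so $\kappa(TD)=0$. Diagonalizing $\chi|_D$, we then find
\[
(\Delta_{TD}f)\,\chi^{n-1}=(n-1)\ddb f\wedge F_{n-2}(\chi)\qquad\text{on }D.
\]
Thus $\Delta_{TD}$ is elliptic and symmetric with respect to $\chi^{n-1}$. Since $D$ is connected and has real dimension $2n-2\geq4$, its Green function is $O(d^{\,4-2n})$.

Let $g\geq0$ be a bump function supported in $B_r$, with mean one and $\|g\|_{C^j}\leq Cr^{2-2n-j}$ for $j\leq2$. Choose $C_1$ such that $\Delta_W\rho\leq C_1-2$ for all $W$ outside $Z$. Solve $\Delta_{TD}\phi=C_1(g-1)$ with $\min\phi=0$. The Green function and Schauder estimates give
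\[
0\leq\phi\leq Cr^{4-2n},\qquad \|\phi\|_{C^3}\leq Cr^{-2n}.
\]

\emph{Step 3: propagation along $D$.} Put $R=\rho+\phi\circ\pi$ and $\Omega=\{R\leq-T'\}\subset U_{T_0}$. Then
\[
U_{T'+Cr^{4-2n}}\subset\Omega\subset U_{T'}.
\]
Let $y$ be a maximum point of $v$ on $\Omega$. If $y\in D$ or $\pi(y)\in B_r$, then $v(y)\leq(1-\theta/2)h$ by \eqref{well}, and the proposition follows.

Otherwise let $W=\ker\partial R(y)$. We have $\partial R=a\,dw/w+O(r^{-2n})$, and $r^{-1}\leq\tau(y)^2$. So $(y,W)$ lies within distance $Cr^{-2n}|w|$ of $(\pi(y),T_{\pi(y)}D)$. For large $T$, it follows that
\[
\kappa(W)\leq|w|^{3/4},\qquad \Delta_WR\leq-2+Cr^{-4n}|w|<0.
\]
By \eqref{tangential}, $\Delta_Wv>0$.

On the other hand, $dv=\mu\,dR$ at $y$ for some $\mu\geq0$, with $\mu=0$ if $y$ is an interior point. The second-order condition at the maximum gives $\ddb(v-\mu R)\leq0$ on $W$. Hence $\Delta_Wv\leq\mu\Delta_WR\leq0$, a contradiction.
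\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mod}]
We claim that, for large $S$,
\begin{equation}\label{Hbound}
H(S)^{n-2}\leq C(\log S)^{n-1}/S.
\end{equation}
We may assume that $H(S)\geq1/S$. Then $H(T)\geq T^{-2}$ on $[\sqrt S,S]$. Define
\[
S_0=\sqrt S,\qquad S_{j+1}=S_j+C\big(\log S/H(S_j)\big)^{n-2},
\]
and stop at the first index $J$ with $S_{J+1}>S$. By Proposition~\ref{prop:decay}, $H(S)\leq(1-c/\log S)^iH(S_{J-i})$ for $0\leq i\leq J$. Therefore
\[
S-\sqrt S\leq C\Big(\frac{\log S}{H(S)}\Big)^{n-2}\sum_{i\geq0}\Big(1-\frac c{\log S}\Big)^{i(n-2)}\leq\frac{C(\log S)^{n-1}}{H(S)^{n-2}}.
\]
This proves \eqref{Hbound}.

Let $m(r)$ be the modulus in the theorem. By \eqref{Hbound}, $u(x)-u(D)\leq Cm(d(x,D))$ near $D$. Lemma~\ref{lem:lower} gives the same bound for $u(D)-u(x)$.

Now let $d(x,y)\leq r$. If $d(x,Z)\geq r^{1/(2K_0)}$, then $|u(x)-u(y)|\leq C\sqrt r$ by \eqref{growth}. Otherwise $x$ and $y$ lie within $2r^{1/(2K_0)}$ of the same component of $Z$, and $|u(x)-u(y)|\leq Cm(r)$.
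\end{proof}

\section{A solution that is not H\"older continuous}

In this section we prove Theorem~\ref{thm:ex}. The auxiliary notation is independent of Section~4. Put $k=n-1\geq2$. Let $\pi:M\to\mathbb P^n$ be the blow-up of $0\in\mathbb C^n$, with exceptional divisor $E$. We use the chart $(z,w)\in\mathbb C^k\times\mathbb C$ in which $\pi(z,w)=(wz,w)$, and set $s_1=\log|z|^2$ and $s_2=\log|w|^2$.

\subsection{The K\"ahler forms}

Define
\[
b(y)=\frac{(k+y)^n+k^k}{n(k+y)^k}-1=\frac1{(k+y)^k}\int_0^y(k+s)^{k-1}s\,ds.
\]
Then $b(y)=y^2b_1(y)$, with $b_1$ smooth and positive on $[0,1]$. We shall fix a large $K$ and then a small $\Lambda>0$. Put $\beta=b(\Lambda)=O(\Lambda^2)$.

The manifold $M$ is toric, with moment polytope
\[
\{A_1,\dots,A_k\geq0,\ 0\leq B\leq\beta,\ \ell\geq0\},\qquad A=\sum_iA_i,\quad \ell=1+B-A.
\]
Its Guillemin potential \cite{Gui} is
\[
\sum_iA_i\log A_i+\ell\log\ell+B\log B+(\beta-B)\log(\beta-B).
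\]
The Hessian of this function is at least $dA^2/(1+\beta)+dB^2/\beta$. We add the smooth term $KAB$. If $4K^2\beta(1+\beta)\leq1$, the new Hessian is at least half the old one. By Abreu's criterion \cite{Abr}, the Legendre transform $f$ of the new function is then a potential for a smooth K\"ahler form $\omega$ on $M$.

The function $f$ depends only on $(s_1,s_2)$, and its gradient $(A,B)$ is determined by
\begin{equation}\label{moment}
s_1=\log\frac A\ell+KB,\qquad s_2=\log\frac{\ell B}{\beta-B}+KA+1.
\end{equation}
This gradient ranges over the interior of $\Delta=\{A\geq0,\ 0\leq B\leq\beta,\ \ell\geq0\}$. Set
\[
\chi=k\omega+(\Lambda-k\beta)\pi^*\omega_{\rm FS}=\ddb\Phi_0,\qquad \Phi_0=kf+(\Lambda-k\beta)\log(1+e^{s_2}+e^{s_1+s_2}).
\]

For small $\Lambda$ we have $\Lambda>k\beta$. Thus $\chi\geq k\omega$, and \eqref{cone} holds. Up to a common factor, the classes of $\omega$ and $\chi$ are $(1+\beta)H-E$ and $(k+\Lambda)H-kE$, where $H$ is the hyperplane class. So $\int_MF_n(\chi)=0$ means
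\[
(k+\Lambda)^n-k^n=n\big((k+\Lambda)^k(1+\beta)-k^k\big),
\]
which is exactly $\beta=b(\Lambda)$. Finally, $\chi|_E=k\omega|_E$, we have $P(\chi)<1$ off $E$, and $F_p(\chi)>0$ for $p<k$. Hence $Z=E$.

\subsection{Reduction to a planar equation}

By uniqueness, $u$ is invariant under $U(k)\times U(1)$. So $\Phi=\Phi_0+u$ is a smooth, strictly convex function of $(s_1,s_2)$. Since $u$ is bounded, $(x,y)=\nabla\Phi$ is a diffeomorphism from $\mathbb R^2$ onto the interior of
\[
\Pi=\{0\leq y\leq\Lambda,\ 0\leq x\leq k+y\}.
\]
Regard $(A,B)=\nabla f$ as a function of $(x,y)$. On the $k-1$ directions annihilated by $\partial s_1$ and $\partial s_2$, the ratio of $\omega$ to $\chi_u$ is $A/x$. The remaining two directions contribute $\tr((D^2\Phi)^{-1}D^2f)$. Thus the $J$-equation $\tr_{\chi_u}\omega=1$ becomes
\begin{equation}\label{div}
(k-1)\frac Ax+A_x+B_y=1.
\end{equation}

Since $\chi_u\geq\omega$, the function $\Phi-f$ is convex. It differs from $\Phi_0-f$ by a bounded function, so its gradient lies in $\{0\leq y\leq\Lambda-\beta,\ 0\leq x\leq k-1+y\}$. Consequently,
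\begin{equation}\label{edges}
0<A\leq x,\qquad 0<B\leq y,\qquad 0<\beta-B\leq\Lambda-y,\qquad 0<\ell\leq k+y-x.
\end{equation}

By \eqref{div}, there is a Lipschitz function $\Psi$ on $\Pi$, smooth in the interior, with $\Psi(0,0)=0$ and
\[
\Psi_x=x^{k-1}B,\qquad \Psi_y=x^{k-1}(x/k-A).
\]
Writing $\Psi=x^k\phi/k$, we have
\begin{equation}\label{AB}
A=\frac xk(1-\phi_y),\qquad B=\phi+\frac xk\phi_x,\qquad \Psi_x+\Psi_y=x^{k-1}\Big(\frac xk-1+\ell\Big).
\end{equation}
Integration along the sides of $\Pi$, using \eqref{edges}, gives
\begin{equation}\label{bdry}
\Psi=0\ \text{ if }xy=0,\qquad \phi=\beta\ \text{ if }y=\Lambda,\qquad \phi=b(y)\ \text{ if }x=k+y.
\end{equation}

The pair $(s_1,s_2)$ is the gradient of the Legendre transform of $\Phi$, so $\partial_xs_2=\partial_ys_1$. By \eqref{moment}, this reads
\begin{equation}\label{planar}
\mathcal E[\Psi]:=\frac{\ell_x+\ell_y}\ell+\frac{\beta B_x}{B(\beta-B)}-\frac{A_y}A+K(A_x-B_y)=0.
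\end{equation}
Let $f^*$ be the Legendre transform of $f(s_1,s_2)$. The second-order part of $\mathcal E$ is
\[
x^{1-k}\big(f^*_{BB}\Psi_{xx}-2f^*_{AB}\Psi_{xy}+f^*_{AA}\Psi_{yy}\big),
\]
and all coefficients depend only on $x$ and $\nabla\Psi$. Hence $\mathcal E$ is elliptic wherever $(A,B)\in\operatorname{int}\Delta$.

\subsection{A concentrating subsolution}

Set
\[
\mu=\frac y\Lambda,\qquad \sigma=2\mu-\mu^{5/4},\qquad \xi=\Big(\frac x{k+y}\Big)^k,\qquad N=\xi+(1-\xi)\sigma.
\]
On $\Pi$ we have $\mu\leq\sigma\leq1$ and $\max(\xi,\sigma)\leq N\leq\min(1,\xi+2\mu)$.

\begin{proposition}\label{prop:conc}
If $K$ is large and $\Lambda$ is small, then $\phi\geq b(y)/N$ in the interior of $\Pi$.
\end{proposition}

\begin{proof}
Let $\underline\phi=b(y)/N$ and $\underline\Psi=x^k\underline\phi/k$. Then $\underline\Psi$ is continuous on $\Pi$ and has the boundary values \eqref{bdry}. In this proof, $A,B,\ell$ are computed from $\underline\phi$ by \eqref{AB}, and all constants depend only on $n$.

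We shall show that $(A,B)\in\operatorname{int}\Delta$ and $\mathcal E[\underline\Psi]>0$ in the interior of $\Pi$. This suffices. Indeed, at a positive maximum of $\underline\Psi-\Psi$ the gradients would agree, and ellipticity would give $\mathcal E[\underline\Psi]\leq\mathcal E[\Psi]=0$.

Write $\underline\phi=\Lambda^2b_1(y)R(\xi,\mu)$ with $R=\mu^2/N$, and let $\mathcal D=\xi\partial_\xi=\frac xk\partial_x$. Since $\mu\leq N$ and $0\leq\mathcal D^2N=\mathcal DN\leq N$, the functions $\mathcal D^jR$ and $\mathcal D^jR_\mu$ are bounded for $j\leq2$. On functions of $(\xi,\mu)$ we have $\partial_y=\Lambda^{-1}\partial_\mu-\frac k{k+y}\mathcal D$. Hence
\begin{equation}\label{small}
\underline\phi_y=O(\Lambda),\quad A_x=\tfrac1k+O(\Lambda),\quad B_y=O(\Lambda),\quad \underline\phi_{yy}=b_1R_{\mu\mu}+O(\Lambda).
\end{equation}
In particular, $A>0$ and $A_x-B_y\geq1/(2k)$. We estimate the other three terms of \eqref{planar}.

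\emph{The term $-A_y/A$.} We have $N-\mu N_\mu\geq\xi$, and so
\[
N^3R_{\mu\mu}=2(N-\mu N_\mu)^2-\mu^2NN_{\mu\mu}\geq2\xi^2+\tfrac5{16}(1-\xi)\mu^{5/4}N.
\]
If $\xi\geq\min(\mu,1/2)$, then $N\leq3\xi$ and we use the first summand. Otherwise $N\leq3\mu$ and we use the second. In both cases $R_{\mu\mu}\geq cN^{-3/4}$. Thus
\begin{equation}\label{term1}
-\frac{A_y}A=\frac{\underline\phi_{yy}}{1-\underline\phi_y}\geq cN^{-3/4}-C.
\end{equation}

\emph{The term containing $B_x$.} We compute $B=b\sigma/N^2$. Therefore
\[
0<\frac B\beta\leq\frac b{\mu\beta}=\mu\frac{b_1(y)}{b_1(\Lambda)}\leq\mu+C\Lambda(1-\mu).
\]
This gives $\beta-B\geq\beta(1-\mu)/2\geq\beta(1-\sigma)/2>0$. Since $k\geq2$,
\[
0\leq N_x\leq(1-\sigma)\xi^{1-1/k}\leq(1-\sigma)N^{1/2}.
\]
Using $B_x/B=-2N_x/N$ and $B\leq C\Lambda^2N$, we obtain
\begin{equation}\label{term2}
\frac{\beta B_x}{B(\beta-B)}\geq-4N^{-1/2},\qquad B_x=O(\Lambda^2).
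\end{equation}

\emph{The term $(\ell_x+\ell_y)/\ell$.} Differentiating \eqref{bdry} along the side $x=k+y$ and using \eqref{AB}, we see that $\ell=0$ on that side. Hence $\ell_x+\ell_y=0$ there too. Since $\ell_x=-1/k+O(\Lambda)$,
\[
\ell\geq\frac{k+y-x}{2k}>0.
\]
If $x\leq(k+y)/2$, then $\ell\geq1/4$, and $\ell_x+\ell_y\geq-C$ by \eqref{small}--\eqref{term2}. If $x\geq(k+y)/2$, then $N\geq2^{-k}$. As $\mu^2\sigma''$ is bounded, so are $\partial_x^i\partial_y^j\underline\phi$ for $i\leq3$ and $j\leq2$ in this region. Thus $\partial_x(\ell_x+\ell_y)$ is bounded there, and $|\ell_x+\ell_y|\leq C(k+y-x)$. In both cases $(\ell_x+\ell_y)/\ell\geq-C$.

We have shown that $(A,B)\in\operatorname{int}\Delta$ and
\[
\mathcal E[\underline\Psi]\geq\frac K{2k}+cN^{-3/4}-4N^{-1/2}-C.
\]
The right side is positive for all $N\in(0,1]$ once $K$ is large, depending only on $n$.
\end{proof}

\subsection{The lower bound for the modulus}

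\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Fix $K$ and $\Lambda$ as above; constants may now depend on them. The symbols $A,B,\ell$ refer again to the solution. Let
\[
g(x,y)=\sup_{s_1,s_2}\,(xs_1+ys_2-\Phi),\qquad h(x,y)=g(x,y)-g(x,0).
\]
The convex function $g$ is continuous on the polygon $\Pi$.

By Theorem~\ref{thm:cont}, $u$ is continuous, and it is constant on $E$. So as $s_2\to-\infty$, the function $\Phi$ decreases to $k\log(1+e^{s_1})$ plus a constant. The Legendre transform of this limit is $g(\cdot,0)$, and $g_x(x,0)=\log\frac x{k-x}$.

Let $x,y>0$ be small and let $T>0$. Test the supremum defining $g(x,y)$ with $s_1=\log\frac x{k-x}$ and $s_2=-T$. Also note that $g_y=s_2\leq C$, by \eqref{moment} and \eqref{edges}. These two facts give
\begin{equation}\label{hbounds}
-yT-\varpi(Ce^{-T/2})-Ce^{-T/2}\leq h(x,y)\leq Cy.
\end{equation}
On the other hand, $g_x=s_1$. By \eqref{moment}, \eqref{edges} and \eqref{AB},
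\[
h_x=\log(1-\phi_y)+\log\frac{1-x/k}{1+B-A}+KB\leq-\phi_y+2x+Ky.
\]

Let $r$ be small, put $\varepsilon=r^k$, and integrate this inequality over $[r,2r]\times[0,\varepsilon]$. We have $\phi(x,0)=0$. For $x\in[r,2r]$ and $y=\varepsilon$ we have $N\leq C\varepsilon$, so Proposition~\ref{prop:conc} gives $\phi(x,\varepsilon)\geq c\varepsilon$. Therefore
\[
\int_0^\varepsilon\big(h(2r,y)-h(r,y)\big)\,dy\leq-c\varepsilon r+C\varepsilon r^2.
\]
Since $h(r,y)\leq C\varepsilon\leq Cr^2$, there is $y\in(0,\varepsilon]$ with $h(2r,y)\leq-c_1r$, for a constant $c_1>0$.

Take $T=\frac12c_1r^{1-k}$ in \eqref{hbounds}. Then $yT\leq c_1r/2$, and so
\[
\varpi(Ce^{-T/2})\geq\tfrac12c_1r-Ce^{-T/2}\geq cT^{-1/(k-1)}.
\]
Every large $T$ arises in this way, and $k-1=n-2$. This proves the theorem.
\end{proof}

\end{document}
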